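\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\DeclareMathOperator{\depth}{depth}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}

\begin{document}

\title{Depth functions of symbolic powers\\ of radical and prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Trung proved that the depth of the symbolic powers of a squarefree monomial ideal is almost non-increasing and converges, whereas ideals with non-reduced components realize every asymptotically periodic positive function. We show that reducedness does not account for this difference.

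Let $\phi$ be a bounded positive function whose sublevel sets are defined by Diophantine equations with polynomially bounded unknowns. Every asymptotically periodic positive function is of this kind. Over any infinite field we construct a homogeneous radical ideal $I$, defining a union of linear subspaces, with $\depth R/I^{(t)}=\phi(t)$ for all $t\ge1$. We also construct a prime ideal $P$ of a regular local ring $\cO$ with $\depth \cO/P^{(t)}=\phi(t)$ for $t\gg0$.

In particular, the symbolic depth function of a radical or prime ideal need not be asymptotically periodic, and no algorithm decides whether it is.
\end{abstract}

\subjclass[2020]{13C15, 13D45, 14N20}
\keywords{symbolic power, depth, radical ideal, prime ideal, subspace arrangement, cubic pencil, Diophantine set}
\maketitle

\section*{Introduction}

Let $k$ be an infinite field and $I$ a homogeneous ideal in a polynomial ring $R$ over $k$. The symbolic power $I^{(t)}$ is the intersection of the primary components of $I^t$ at the minimal primes of $I$. We call $t\mapsto\depth R/I^{(t)}$ the {\em symbolic depth function} of $I$, and use the same name for ideals of a regular local ring. This function determines the length of the minimal free resolution of each symbolic power.

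For ordinary powers, the depth is eventually constant \cite{Br}, and there is no other restriction \cite{HNTT}. For symbolic powers, Nguyen and Trung \cite{NT} found two very different behaviors. If $I$ is a squarefree monomial ideal, then
$$\depth R/I^{(s)}\ge \depth R/I^{(t)}\quad\text{whenever } s=\lceil t/i\rceil \text{ for some } i\ge1,$$
and the function converges to its minimum; see also \cite{HKTT,MN,SF}. Similar statements hold for radical ideals that satisfy suitable Frobenius splitting and finite generation hypotheses \cite{DMN}. On the other hand, after a purely transcendental extension of $k$, every asymptotically periodic positive function is a symbolic depth function \cite[Theorem 6.1]{NT}. The last question of \cite{NT} asks whether a symbolic depth function can fail to be asymptotically periodic.

The ideals behind \cite[Theorem 6.1]{NT} are not radical, and their behavior comes from a careful choice of non-reduced components. Symbolic powers have their geometric meaning for radical ideals, where $I^{(t)}$ consists of the functions vanishing to order $t$ along a variety. One would therefore like to know which of the two behaviors occurs for radical ideals, and above all for prime ideals. This is the subject of the present paper.

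The inequalities above already fail for a small radical ideal.
\medskip

\noindent{\bf Example \ref{hesse}.} {\em Let $\operatorname{char}k\ne3$, $R=k[x,y,z,u,v]$ and
$$I=(x^3-z^3,y^3-z^3)\cap(x,y,u)\cap(x,z,v)\cap(y,z,v).$$
Then $\depth R/I^{(t)}=1$ if $t\equiv1$ modulo $3$, and $\depth R/I^{(t)}=2$ otherwise.}
\medskip

To state the general result, call a set $T$ of positive integers {\em bounded Diophantine} if there are a polynomial $p\in\ZZ[t,w_1,\dots,w_r]$ and an integer $C\ge1$ such that, for $t\gg0$,
$$t\in T\iff p(t,w)=0\text{ for some } w\in\NN^r\text{ with } w_1,\dots,w_r\le t^C.$$
Such bounded equations were studied in complexity theory by Adleman and Manders \cite{AM}. Sums of squares and products of polynomials show that the class is closed under finite intersections and unions. It contains all asymptotically periodic sets. It also contains the squares, the non-squares, the composite numbers, the Fibonacci numbers and the numbers $\lfloor n\sqrt2\rfloor$. We call a bounded positive numerical function $\phi$ {\em bounded Diophantine} if each set $\{t\mid\phi(t)\le j\}$ is bounded Diophantine.
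\medskip

\noindent{\bf Theorem \ref{radical}.} {\em For every bounded Diophantine function $\phi$ there are a polynomial ring $R$ over $k$ and a homogeneous radical ideal $I\subset R$ such that $\depth R/I^{(t)}=\phi(t)$ for all $t\ge1$. Over the algebraic closure of $k$, the ideal $I$ defines a reduced union of linear subspaces.}
\medskip

\noindent{\bf Theorem \ref{prime}.} {\em For every bounded Diophantine function $\phi$ there is a prime ideal $P$ in a ring $\cO=k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$ such that $\depth\cO/P^{(t)}=\phi(t)$ for $t\gg0$.}
\medskip

Theorem \ref{radical} shows that all the functions of \cite[Theorem 6.1]{NT} come from radical ideals, with no extension of the infinite field $k$. It also answers the last question of \cite{NT} within the class of radical ideals. Moreover, the asymptotic behavior cannot be determined by an algorithm.
\medskip

\noindent{\bf Corollary \ref{undecidable}.} {\em It is undecidable whether the ideal of a given finite union of linear subspaces of $\QQ^n$ has an asymptotically periodic symbolic depth function. The same holds for prime ideals of the rings $\QQ[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$.}
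\medskip

We point out what is not proved. The ideal $P$ is not homogeneous, and we do not control its first symbolic powers. We also do not claim that every symbolic depth function is bounded Diophantine.

The main obstacle is that a radical ideal offers no free multiplicities: every component of $I^{(t)}$ has exponent exactly $t$. We recover them as follows. If a component contains extra variables, then the coefficient of a monomial in these variables is subject to a smaller exponent. This turns $\depth I^{(t)}$ into the optimal value of an integer program. Monomial components only contribute constraints that survive rescaling, which is one way to view the inequalities above. We break this invariance with a configuration of complete intersections that singles out the exponent $1$. A pencil of plane cubics then imposes the equation $n=m^2$. The whole arrangement can be made equidimensional, and this allows us to replace it by an irreducible variety with the same formal germ.

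Several ingredients have earlier sources. Lemma \ref{two} extends \cite[Proposition 4.1]{NT} beyond monomial ideals, and Section 5 follows the strategy of \cite[Section 5]{NT} of taking products and hyperplane sections. The curves used in Lemma \ref{square} are the exceptional curves on the blowup of nine points, which go back to Nagata \cite{Na}. H\`a and T.~N.~Trung \cite{HT} recently used a cubic pencil to find a prime ideal whose symbolic powers have quadratic regularity; see also \cite{HTa}. Those papers concern regularity and generating degrees rather than depth. Bell \cite{Be} encodes bounded Diophantine sets in a different setting, namely as return sets in algebraic dynamics.

The paper has six sections. Section 1 gives two formulas for the depth of an intersection of ideals. Section 2 applies the first of them to radical ideals in five variables. Section 3 constructs the blocks of our integer programs, and Section 4 assembles them. Section 5 treats hyperplane sections and the passage to prime ideals. The main theorems are proved in Section 6.

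\section{Depth of intersections of ideals}

All polynomial rings are standard graded. For a finitely generated graded module $M$ over a polynomial ring with maximal homogeneous ideal $\mm$, we have $\depth M=\min\{i\mid H^i_\mm(M)\neq0\}$, and $\depth0=\infty$. We often use the depth of an ideal as a module. For a nonzero proper ideal $J\subset A$ it equals $\depth A/J+1$. Powers and symbolic powers with exponent $\le0$ are the unit ideal.

If $\pp\subset A$ is a radical ideal and $F$ is a subset of a set $Z$ of new variables, then in $A[Z]$ we have
\begin{equation}\label{expand}
(\pp,F)^{(t)}=\bigoplus_{w\in\NN^Z}\pp^{(t-w(F))}z^w,\qquad w(F):=\sum_{z\in F}w(z).
\end{equation}
Indeed, it suffices to treat a prime $\pp$. In that case the right side is $(\pp,F)$-primary, and it agrees with $(\pp,F)^t$ after localization at $(\pp,F)$.

\begin{lem}\label{two}
Let $A$ be a polynomial ring with maximal homogeneous ideal $\mm$. Let $M\ne0$ be a homogeneous ideal, and let $\fb,\fc\subsetneq\mm$ be homogeneous radical ideals. For $a\in\ZZ$ set
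$$N=MA[u,v]\cap(\fb,u)^{(a)}\cap(\fc,v)^{(a)}\subseteq A[u,v].$$
Then $\depth N\ge2$. Equality holds if and only if one of the modules
$$D_{ij}=M/(M\cap\fb^{(i)}+M\cap\fc^{(j)}),\qquad 1\le i,j\le a,$$
has nonzero $\mm$-torsion.
\end{lem}

\begin{proof}
Consider the \v Cech complex of $N$ on $u,v$ in degree $(p,q)\in\ZZ^2$. Put $B=\fb^{(a-p)}$ and $C=\fc^{(a-q)}$. For $p,q\ge0$, formula \eqref{expand} shows that the complex is
$$0\to M\cap B\cap C\to(M\cap C)\oplus(M\cap B)\to M\to0.$$
Its only cohomology is $M/(M\cap B+M\cap C)$, at the right end. This module is zero if $p\ge a$ or $q\ge a$. If $p<0$ or $q<0$, the only cohomology is again at the right end, and it is $M/(M\cap C)$, $M/(M\cap B)$ or $M$. These three modules have no $\mm$-torsion, since they embed in $A/C$, $A/B$ and $A$.

Thus $H^i_{(u,v)}(N)=0$ for $i\neq2$, and $H^i_{(\mm,u,v)}(N)=H^{i-2}_\mm(H^2_{(u,v)}(N))$ for all $i$. The assertion follows.
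\end{proof}

A {\em block} is a polynomial ring $A$ together with a list of ideals $\pp_1,\dots,\pp_s$. Each $\pp_i$ is required to be an intersection of ideals of one and the same height, generated by linear forms over $k$; the zero ideal is allowed. For exponents $n\in\ZZ^s$ we set
$$N(n)=\pp_1^{(n_1)}\cap\dots\cap\pp_s^{(n_s)}.$$

Suppose we are given finitely many blocks $(A_b;\pp_{b,1},\pp_{b,2},\dots)$ in disjoint sets of variables, and a further finite set $Z$ of variables. We {\em attach} each ideal $\pp_{b,i}$ to a subset $F_{b,i}\subseteq Z$ and define
\begin{equation}\label{assembled}
R=\Big(\bigotimes_bA_b\Big)[Z],\qquad I=\bigcap_{b,i}(\pp_{b,i},F_{b,i}).
\end{equation}
Given $t\ge1$, a weight $w\in\NN^Z$ assigns to $\pp_{b,i}$ the exponent $n_{b,i}=t-w(F_{b,i})$. We define the {\em cost} of $w$ as
$$\delta_t(w)=\sum_b\depth N_b(n_{b,1},n_{b,2},\dots).$$

\begin{lem}\label{cost}
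Assume that the ideals $(\pp_{b,i},F_{b,i})$ all have the same positive height. If $\delta=\min_w\delta_t(w)$ is finite and is attained by only finitely many $w$, then $\depth I^{(t)}=\delta$.
\end{lem}

\begin{proof}
The assumption on heights gives $I^{(t)}=\bigcap(\pp_{b,i},F_{b,i})^{(t)}$. By \eqref{expand}, the coefficient of $z^w$ in $I^{(t)}$ is the tensor product over $k$ of the ideals $N_b(n_{b,1},n_{b,2},\dots)$.

Let $\fa$ be generated by the variables of all the $A_b$. By the K\"unneth formula, the first nonzero local cohomology of this tensor product with support in $\fa$ lies in degree $\delta_t(w)$. Hence $H^i_\fa(I^{(t)})=0$ for $i<\delta$. The module $H^\delta_\fa(I^{(t)})$ is nonzero and lives in finitely many degrees $w$, so it is $(Z)$-torsion. The spectral sequence $H^p_{(Z)}H^q_\fa\Rightarrow H^{p+q}_{(\fa,Z)}$ now gives $\depth I^{(t)}=\delta$.
\end{proof}

\section{Basic symbolic depth functions of radical ideals}

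We call a homogeneous ideal an {\em arrangement} if, after extension to $\bar k$, it is the radical ideal of a finite union of nonzero proper linear subspaces. An arrangement is radical. It is {\em split} if the subspaces are defined over $k$.

\begin{prop}\label{pencil}
Let $r\ge1$ and let $\rho_0,\dots,\rho_r$ be positive integers. There is an arrangement $I$ in $R=k[x,y,z,u,v]$ such that
$$\depth R/I^{(t)}=\begin{cases}2&\text{if }\sum_{i=0}^r\lceil t/\rho_i\rceil\le t+1,\\1&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
We first find forms $F,G\in k[x,y,z]$ of the same degree and $k$-points $q_0,\dots,q_r\in\PP^2$ with the following properties.
\begin{itemize}
\item[(a)] The curves $F=0$ and $G=0$ meet transversally, away from the $q_i$.
\item[(b)] The points $q_i$ lie on distinct members $F_i$ of the pencil $\langle F,G\rangle$, and $F_i$ has order exactly $\rho_i$ at $q_i$.
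\end{itemize}
Choose distinct points $q_i$, identified with their ideals, and distinct $\lambda_i\in k$. Put $\fa=\bigcap q_i^{\rho_i+1}$. For $d\gg0$, let $G$ be a smooth curve of degree $d$ that misses the $q_i$. By interpolation there is a form $F'$ of degree $d$ such that $F'-\lambda_iG$ has order exactly $\rho_i$ at $q_i$ for each $i$. The linear system $kF'+\fa_d$ is very ample on $G$, since $\fa_{d-1}$ has no base point on $G$. By Bertini's theorem, a general $F\in F'+\fa_d$ satisfies (a). It satisfies (b) with $F_i=F-\lambda_iG$.

Set $\fb=q_0$, $\fc=q_1\cap\dots\cap q_r$ and $I=(F,G)\cap(\fb,u)\cap(\fc,v)$. This is an arrangement, and
$$I^{(t)}=(F,G)^t\cap(\fb,u)^{(t)}\cap(\fc,v)^{(t)}.$$
It has a minimal prime of dimension $2$, so $\depth R/I^{(t)}\le2$. Apply Lemma \ref{two} with $M=(F,G)^t$ and $a=t$. The modules $D_{ij}$ have finite length and are quotients of $D_{tt}$. Therefore $\depth R/I^{(t)}=2$ if $D_{tt}=0$, and $\depth R/I^{(t)}=1$ otherwise.

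The ideal $M$ is generated by its component of lowest degree, the space $V$ of binary forms of degree $t$ in $F,G$. So $D_{tt}=0$ if and only if $V=V\cap\fb^{(t)}+V\cap\fc^{(t)}$. The order at $q_i$ of an element of $V$ is $\rho_i$ times the multiplicity of its factor $F_i$. Hence $V\cap\fb^{(t)}$ and $V\cap\fc^{(t)}$ consist of the binary forms of degree $t$ divisible by
$$F_0^{\lceil t/\rho_0\rceil}\qquad\text{and}\qquad\prod_{i=1}^rF_i^{\lceil t/\rho_i\rceil},$$
respectively. Two coprime binary forms of positive degrees $d_1,d_2$ generate all binary forms of degree $t$ exactly when $t\ge d_1+d_2-1$. This gives the formula.
\end{proof}

\begin{ex}\label{hesse}
Let $\operatorname{char}k\neq3$, $F=x^3-z^3$ and $G=y^3-z^3$. The members $F-G$, $F$, $G$ have order $3$ at the points $(x,y)$, $(x,z)$, $(y,z)$, respectively, so (a) and (b) hold. The inequality $3\lceil t/3\rceil\le t+1$ fails exactly for $t\equiv1$ modulo $3$. This proves the formula stated in the introduction. In particular, the symbolic depth function does not converge, and $\depth R/I<\depth R/I^{(t)}$ for infinitely many $t$.
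\end{ex}

For $s\ge1$, let $\sigma_s(t)=0$ if $t\le s$ and $\sigma_s(t)=1$ if $t>s$.

\begin{cor}\label{steps}
Both $1+\sigma_s$ and $2-\sigma_s$ are symbolic depth functions of arrangements.
\end{cor}

\begin{proof}
For $2-\sigma_s$, take $(\rho_0,\rho_1)=(1,s)$. For $1+\sigma_s$, take $s+2$ numbers $\rho_i$, all equal to $\rho=2(s+2)$. If $t\le\rho$, the inequality $(s+2)\lceil t/\rho\rceil\le t+1$ says that $t>s$. If $t>\rho$, it holds because $\lceil t/\rho\rceil<2t/\rho$.
\end{proof}

\section{Basic blocks}

For each block of this section, $\depth N(n)$ has a lower bound valid for all exponents under consideration. We call this bound the {\em floor} of the block. We say that the exponents {\em pass} the block if the depth equals the floor.

The first two blocks give linear constraints.
\begin{enumerate}
\item[{\bf A}:] The ring is $k$ and the ideal is $0$. The floor is $0$. An exponent $n$ passes if and only if $n\le0$; otherwise the depth is $\infty$.
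\item[{\bf B}:] The ring is $k[x,y]$ and the ideal is $(x,y)$. The floor is $1$. An exponent $n$ passes if and only if $n\ge1$; otherwise the depth is $2$.
\end{enumerate}
When attached to a set $F$, these blocks test the conditions $w(F)\ge t$ and $w(F)\le t-1$, respectively.

We shall use the following observation twice. Let $M\neq0$ be a saturated homogeneous ideal, possibly the unit ideal, in at least two variables. Then $\depth M\ge2$, and $M/(M\cap\mm^b)$ has finite length. Hence
\begin{equation}\label{truncate}
\depth(M\cap\mm^b)=1\iff M\text{ has a nonzero element of degree}<b.
\end{equation}

The next two blocks fix a constant. Let $A=k[x_1,\dots,x_4]$ and $\mm=(x_1,\dots,x_4)$. Choose distinct $\lambda_1,\dots,\lambda_7\in k$, and let $\qq$ be generated by the three forms $\prod_{j=1}^7(x_i-\lambda_jx_4)$, $i=1,2,3$. Choose also twelve linear forms, any four of which are independent, and multiply them in groups of three to get cubics $g_1,\dots,g_4$. Put $\fb=(g_1,g_2)$ and $\fc=(g_3,g_4)$. The ideals $\qq,\fb,\fc$ are split arrangements and complete intersections, so their ordinary and symbolic powers agree.
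\begin{enumerate}
\item[{\bf C}:] The ring is $A$. The ideal $\qq$ has exponent $a$, and $\mm$ has exponent $b$.
\item[{\bf D}:] The ring is $A[u,v]$. The ideals $(\fb,u)$ and $(\fc,v)$ have a common exponent $a$, and $(x_1,\dots,x_4)$ has exponent $b$.
\end{enumerate}
In both blocks, the ideals with exponent $a$ have height $3$ and the ideal with exponent $b$ has height $4$.

\begin{lem}\label{constant}
The blocks {\bf C} and {\bf D} have floors $1$ and $2$. A pair $(a,b)\in\ZZ^2$ passes both if and only if $(a,b)=(1,8)$.
\end{lem}

\begin{proof}
By \eqref{truncate}, the pair passes {\bf C} if and only if $b>7\max\{a,0\}$.

For {\bf D}, apply Lemma \ref{two} with $M=\mm^b$. Then $D_{ij}$ is the part of $A/(\fb^i+\fc^j)$ in degrees $\ge b$. The cubics $g_1,\dots,g_4$ form a regular sequence, so $A$ is free over $k[g_1,\dots,g_4]$, with a homogeneous basis of top degree $8$. The quotient of $k[g_1,\dots,g_4]$ by $(g_1,g_2)^i+(g_3,g_4)^j$ has top degree $3(i+j-2)$. Therefore $A/(\fb^i+\fc^j)$ is Artinian with top degree $3(i+j)+2$. It follows that the pair passes {\bf D} if and only if $a\ge1$ and $b\le6a+2$.

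The only solution of $a\ge1$ and $7a<b\le6a+2$ is $(1,8)$.
\end{proof}

The last two blocks test a square. Choose eight $k$-points of $\PP^2$ in general position: no three on a line, no six on a conic, and no cubic through all eight singular at one of them. This is a nonempty open condition in every characteristic \cite{De}. The cubics through these points form a pencil whose members are all geometrically integral. It has nine distinct base points $p_1,\dots,p_9$, and all of them are $k$-rational.

Let $G_1,G_2$ be two general members of the pencil. The lines $p_1p_2$ and $p_1p_3$ cut out on each $G_i$ two distinct $k$-points that are not base points. Let $\fb'$ be the ideal of the two points on $G_1$, and $\fc'$ the ideal of the two points on $G_2$.
\begin{enumerate}
\item[{\bf E}:] The ring is $k[x,y,z]$, and the ideals are $p_1,\dots,p_9$ and $\mm=(x,y,z)$.
\item[{\bf F}:] The ring is $k[x,y,z,u,v]$, and the ideals are $p_1,\dots,p_9$, $(\fb',u)$ and $(\fc',v)$. The last two have a common exponent.
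\end{enumerate}
Their floors are $1$ and $2$, the latter by Lemma \ref{two}.

\begin{lem}\label{square}
Let $0\le m\le n$ be integers. In both blocks, give $p_1,\dots,p_9$ the exponents
$$n-m+1,\quad n+m+1,\quad n+1,\dots,n+1,\quad n+3.$$
Give $\mm$ the exponent $3n+5$, and give $(\fb',u)$, $(\fc',v)$ the exponent $1$. These exponents pass both {\bf E} and {\bf F} if and only if $n=m^2$.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $M\subset k[x,y,z]$ be the intersection of the given powers of $p_1,\dots,p_9$, and put $d=3n+4$. Let $X$ be the blowup of the nine points, with line class $H$ and exceptional curves $E_i$. The pencil defines a morphism $X\to\PP^1$ with integral fibers, of class $\Phi=3H-\sum E_i=-K_X$. Set
$$D=(4H-E_1-\dots-E_8-3E_9)+m(E_1-E_2)+n\Phi.$$
Then
$$M_{d+j}=H^0(X,D+jH),\qquad D\cdot\Phi=1,\qquad D^2=2(n-m^2)-1.$$
As $\Phi$ is nef and $(D+jH)\cdot\Phi=1+3j$, the ideal $M$ vanishes in degrees $<d$.
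\medskip

\noindent{\bf Claim 1.} $M_d\ne0$ if and only if $l:=n-m^2\ge0$. In that case $M_d=f\cdot\operatorname{Sym}^l\langle G_1,G_2\rangle$, where $f$ defines a section $S$ of $X\to\PP^1$.
\medskip

An effective divisor in $|D|$ meets a fiber once. Since the fibers are integral, it is the sum of a section $S$ and some number $l'\ge0$ of fibers. Adjunction gives $S^2=-1$, so $D^2=2l'-1$ and $l'=l$. The section $S$ is the only effective divisor in the class $D-l\Phi$, because it is irreducible with $S^2<0$.

Conversely, Riemann--Roch gives $\chi(D)=l+1$. Also $h^2(D)=h^0(-\Phi-D)=0$, as $(-\Phi-D)\cdot\Phi<0$. So $D$ is effective if $l\ge0$. This proves the claim.

By \eqref{truncate}, the exponents pass {\bf E} if and only if $l\ge0$. Assume from now on that $l\ge0$. By Lemma \ref{two}, they pass {\bf F} if and only if the finite length module
$$D_{11}=M/(M\cap\fb'+M\cap\fc')$$
is nonzero. If $l=0$, then $M_d=kf$. The curve $S$ meets each fiber in only one point, so $f$ lies in neither $\fb'$ nor $\fc'$. Hence $D_{11}\ne0$.
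\medskip

\noindent{\bf Claim 2.} If $l\ge1$, then $D_{11}=0$.
\medskip

Since $G_1\in\fb'$ and $G_2\in\fc'$, it suffices to show for every $j\ge0$ that the map
$$(G_1,G_2):\ H^0(D+jH-\Phi)^{\oplus2}\to H^0(D+jH)$$
is surjective. For $j=0$ this follows from Claim 1. For $j\ge1$, the Koszul complex of the base point free pencil $|\Phi|$ reduces it to the vanishing of $H^1(S+i\Phi+jH)$, where $i=l-2\ge-1$.

We have $H^1(-\Phi+jH)=H^1(\PP^2,\cO(j-3))=0$. On a plane cubic, $\cO(j)$ has no $H^1$. Restricting to a fiber repeatedly, we get $H^1(i\Phi+jH)=0$ for all $i\ge-1$. Finally, $S\cdot H=4+3m^2>0$, so $S+i\Phi+jH$ has degree $-1+i+jS\cdot H\ge-1$ on $S\cong\PP^1$. Restriction to $S$ gives the required vanishing. This proves Claim 2 and the lemma.
\end{proof}

\section{Encoding of Diophantine conditions}

The exponents in Lemma \ref{cost} are at most $t$. We therefore have to express a Diophantine condition using only numbers below $t$.

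An {\em elementary system} is a finite list of equations in unknowns $x_1,\dots,x_r$, each of one of the forms
$$x_i=0,\quad x_i=1,\quad x_i=t-1,\quad x_i=x_j,\quad x_i=x_j+x_l\ (j\ne l),\quad x_i=x_j^2.$$
A {\em solution at level $t$} is a solution in $\{0,\dots,t-1\}$ such that $3x_i+5\le t$ for each equation $x_i=x_j^2$ of the system.

With auxiliary unknowns, any polynomial equation can be written as an elementary system. One moves terms so that both sides have non-negative coefficients, and evaluates both sides step by step. A product $x''=xx'$ is expressed by $(x+x')^2=x^2+x'^2+2x''$.

\begin{lem}\label{digits}
Let $T$ be a bounded Diophantine set. There is an elementary system with a distinguished unknown $g$ such that, for $t\gg0$, the system has a solution at level $t$, and it has one with $g=0$ if and only if $t\in T$.
\end{lem}

\begin{proof}
Let $p$ and $C$ define $T$. Replace $p$ by $p^2+\sum_i(w_i+w_i'-t^C)^2$, with new unknowns $w_i'$. We may then assume that all zeros of $p(t,\cdot)$ in natural numbers have coordinates at most $t^C$. Put
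$$q(y_1,y_2,y_3,g,w)=(1-g)\,p(4y_1^2+4y_2+y_3+1,\,w).$$
Let $e$ be an upper bound for the degree of $q$, and put $L=e+2$. Introduce an unknown $B$ and unknown digits, and write
\begin{equation}\label{ydigits}
y_i=\sum_{j<L}y_{ij}B^j\qquad(i=1,2,3).
\end{equation}
Substitute these expressions and $w_i=\sum_{j<2LC}w_{ij}B^j$ into $q$. The result has the form $\sum_{j=0}^Jq_jB^j$, where each $q_j$ is a polynomial of degree $\le e$ in $g$ and the digits.

Our system consists of \eqref{ydigits} and the equations
\begin{align}
4y_1^2+4y_2+y_3&=t-1,\label{tee}\\
q_j+c_j&=Bc_{j+1}\qquad(0\le j\le J),\label{carry}
\end{align}
all written in elementary form. Here $c_0=c_{J+1}=0$, and each other carry $c_j$ is a difference of two new unknowns. The $w_i$ themselves are not unknowns of the system.

Given a solution, multiply \eqref{carry} by $B^j$ and sum over $j$. This gives $q=0$. If $g=0$, then $p(t,w)=0$, so $t\in T$ when $t\gg0$.

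Conversely, let $t\gg0$. If $t\in T$, take $g=0$ and a zero $w$ of $p(t,\cdot)$. Otherwise take $g=1$ and $w=0$. Solve \eqref{tee} with $y_3\le3$ and $y_2\le2y_1$; then $y_1^2\le(t-1)/4$. Put $B=\lfloor t^{1/(2L)}\rfloor+1$. We have $y_i<B^L$ and $w_i<B^{2LC}$, so we can use the usual digits in base $B$. Since $q=0$, the carries determined by \eqref{carry} are integers, and $|c_j|=O(B^e)$.

In \eqref{ydigits} and \eqref{carry}, every number that has to be multiplied is $O(B^{L-1})=o(\sqrt t)$. So all values and squares that occur there are $o(t)$. In \eqref{tee}, all values are at most $t-1$, and the only square satisfies $3y_1^2+5\le t$. We have found a solution at level $t$.
\end{proof}

We now come to the main construction.

\begin{prop}\label{program}
Let $\phi$ be a bounded Diophantine function. There are an integer $\kappa\ge0$ and a split equidimensional arrangement $I$ in a polynomial ring $R$ over $k$ such that
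$$\depth R/I^{(t)}=\phi(t)+\kappa\qquad\text{for }t\gg0.$$
\end{prop}

\begin{proof}
Let $\mu=\max\phi$. Apply Lemma \ref{digits} to each set $\{t\mid\phi(t)\le j\}$, $1\le j<\mu$, and take the union of the resulting systems in disjoint unknowns. Let $g_1,\dots,g_{\mu-1}$ be the distinguished unknowns. For $t\gg0$ this system has a solution at level $t$, and
\begin{equation}\label{optimum}
\min\#\{j\mid g_j\ne0\}=\phi(t)-1,
\end{equation}
the minimum being taken over all solutions at level $t$.

We build an ideal of the form \eqref{assembled} in which every $(\pp_{b,i},F_{b,i})$ has height $h$, for a large $h$ fixed in Step 6. To {\em impose} $w(F)\ge t$ or $w(F)\le t-1$ means to attach a block {\bf A} or {\bf B} to $F$. The blocks of Steps 1--4 are called {\em hard}. A weight $w$ is {\em valid} if it passes all hard blocks.
\medskip

\noindent{\bf Step 1.} Take disjoint sets of variables $Z_1,Z_2,V$, of sizes $h-3$, $h-4$ and $h$. Use one block {\bf C} and one block {\bf D}, attaching the ideals of height $3$ to $Z_1$ and those of height $4$ to $Z_2$. For each $v\in V$, impose $w(Z_1)+w(v)\le t-1$. All ideals of this step have height exactly $h$. By Lemma \ref{constant}, a weight passes these blocks if and only if
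$$w(Z_1)=t-1,\qquad w(Z_2)=t-8,\qquad w(V)=0.$$
Consequently, in the later steps we may add variables of $V$ to any attaching set without changing the exponents of a valid weight.
\medskip

\noindent{\bf Step 2.} From here on we denote a new variable and its weight by the same letter. Introduce $\alpha,\gamma,\beta_1,\dots,\beta_6$, and impose
$$w(Z_1)+\beta_i\ge t\ \ (1\le i\le6),\qquad w(Z_2)+\alpha\le t-1,$$
$$\alpha+\gamma\ge t,\qquad \beta_1+\dots+\beta_6+\gamma\le t-1.$$
These conditions say that $\beta_i\ge1$ and $\sum\beta_i\le t-1-\gamma\le\alpha-1\le6$. For $t\ge8$ their only solution is $\beta_1=\dots=\beta_6=1$, $\alpha=7$, $\gamma=t-7$.
\medskip

\noindent{\bf Step 3.} Introduce a variable $x_i$ for each unknown of the system, and impose $x_i\le t-1$. For a set $F$ not containing $\beta_1$, we can impose $w(F)=t-1$ through the two conditions
$$w(F)\le t-1,\qquad w(F)+\beta_1\ge t.$$
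We can also impose $w(F)=w(F')\le t-1$: take a new variable $\xi$ and require $w(F)+\xi=t-1$ and $w(F')+\xi=t-1$. Using $\beta_2$ for the constant $1$, we impose in this way all linear equations of the system.
\medskip

\noindent{\bf Step 4.} Consider an equation $x_i=x_j^2$, and write $n=x_i$, $m=x_j$. By the method of Step 3, introduce variables with weights
$$n-m,\quad n+m,\quad n,\quad n+2,\quad 3n+4,\quad 0.$$
For each such variable $y$, introduce a variable $\bar y$ with $y+\bar y=t-1$. An ideal attached to $\{\bar y\}$ then has exponent $y+1$. So we can attach a block {\bf E} and a block {\bf F} in such a way that their exponents are those of Lemma \ref{square}. By that lemma, the conditions of this step can be met if and only if $n=m^2$ and $3n+5\le t$.
\medskip

\noindent{\bf Step 5.} Introduce a variable $\tau$ and impose $\tau=t-1$ by hard blocks, as in Step 3. For each $j<\mu$, attach one block {\bf B} to $\{\tau,g_j\}$; these $\mu-1$ blocks are not hard. For a valid weight, the $j$-th of them has exponent $1-g_j$. Its depth is therefore $1$ if $g_j=0$, and $2$ otherwise.
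\medskip

\noindent{\bf Step 6.} The only ideals of Steps 2--5 that involve $Z_1$ or $Z_2$ occur in Step 2, and they have heights $h-2$ and $h-1$. The heights of the others do not depend on $h$. Choose $h\ge5$ larger than all of these, and add variables of $V$ to the attaching sets of Steps 2--5 until every height is $h$. Finally, replace every hard block by $\mu$ copies of itself, attached to the same sets.
\medskip

Let $I$ be the resulting ideal. It is a split arrangement of pure height $h$. Let $\delta_0$ be the sum of the floors of all blocks, so that $\delta_0\ge2$.

Let $t\gg0$. The valid weights restrict to the solutions of the system at level $t$, and every such solution extends to a valid weight. There are only finitely many valid weights, because every variable occurs in an imposed condition $w(F)\le t-1$. A valid weight has cost
$$\delta_0+\#\{j\mid g_j\ne0\}\le\delta_0+\mu-1.$$
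Any other weight fails all $\mu$ copies of some hard block, so its cost is at least $\delta_0+\mu$. By \eqref{optimum} and Lemma \ref{cost},
$$\depth I^{(t)}=\delta_0+\phi(t)-1.$$
The assertion follows with $\kappa=\delta_0-2$.
\end{proof}

\section{Manipulation of arrangements}

Let $I\subset A$ and $J\subset B$ be nonzero proper homogeneous ideals in two polynomial rings, and put $R=A\otimes_kB$. By \cite[Proposition 5.1]{NT},
\begin{equation}\label{product}
\depth R/(IJ)^{(t)}=\depth A/I^{(t)}+\depth B/J^{(t)}+1.
\end{equation}
Since $IJ=IR\cap JR$, a product of arrangements in disjoint variables is an arrangement.

To lower the depth, Nguyen and Trung cut by a linear form with transcendental coefficients \cite[Proposition 5.3]{NT}. For an arrangement, a linear form over $k$ is enough.

\begin{lem}\label{bertini}
Let $I\subset R$ be an arrangement with $\depth R/I^{(t)}\ge2$ for some $t$. There are a linear form $\ell\in R$ and an arrangement $Q$ in $S=R/(\ell)$ such that
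$$\depth S/Q^{(t)}=\depth R/I^{(t)}-1$$
for every $t$ with $\depth R/I^{(t)}\ge2$. If $I$ is split and equidimensional, then so is $Q$.
\end{lem}

\begin{proof}
Let $L_1,\dots,L_s$ be the components of $I$ over $\bar k$. They have dimension at least $2$. As $k$ is infinite, there is a linear form $\ell$ over $k$ that does not vanish identically on any nonzero intersection of some of the $L_a$. Let $Q$ be the saturation of $IS$. Saturations, symbolic powers and depths are compatible with the extension to $\bar k$, so we may now assume $k=\bar k$.

Let $P_a$ be the ideal of $L_a$, so that $I^{(t)}=\bigcap P_a^t$. We claim that $I^{(t)}S$ and $\bigcap(P_aS)^t$ agree at every point $p\ne0$ of the hyperplane $\ell=0$. Only the components through $p$ matter there. By the choice of $\ell$, their intersection contains a vector $v$ with $\ell(v)=1$. Let $R'$ be the subring generated by the linear forms that vanish on $v$. Then $R=R'[\ell]$, and the ideals $P_a$ with $p\in L_a$ are extended from $R'$. Hence the intersection of their $t$-th powers commutes with reduction modulo $\ell$. This proves the claim.

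The ideal $\bigcap(P_aS)^t$ is saturated. For $t=1$ the claim gives $Q=\bigcap P_aS$. Thus $Q$ is an arrangement, it is split and equidimensional if $I$ is, and $Q^{(t)}=\bigcap(P_aS)^t$. The form $\ell$ is regular on $R/I^{(t)}$. If $\depth R/I^{(t)}\ge2$, then $I^{(t)}S$ is saturated as well, so $I^{(t)}S=Q^{(t)}$.
\end{proof}

Next we turn the components of an arrangement into the formal branches of one irreducible variety. As in the familiar example of a nodal curve, we use an irreducible cover that splits after completion.

\begin{prop}\label{irreducible}
Let $I\subset R$ be a split equidimensional arrangement, and let $\cO$ be the localization of $R$ at its maximal homogeneous ideal. There are a prime ideal $P\subset\cO$ and an automorphism $\theta$ of $\widehat\cO$ such that $\theta(P\widehat\cO)=I\widehat\cO$. In particular,
$$\depth\cO/P^{(t)}=\depth R/I^{(t)}\qquad\text{for all }t\ge1.$$
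\end{prop}

\begin{proof}
Let the components be $L_1,\dots,L_s$, of dimension $d\ge1$. In general coordinates $x=(x_1,\dots,x_d)$, $y=(y_1,\dots,y_e)$, each $L_a$ is the graph $y=\lambda_a(x)$ of a linear map. We may also assume that the first coordinates $\lambda_{11},\dots,\lambda_{s1}$ of these maps are distinct linear forms. Put
$$f=x_1^{s+1}\prod_{a\ne b}(\lambda_{a1}-\lambda_{b1}),$$
where the product is over ordered pairs. This form has degree $s^2+1$. Choose distinct $\gamma_1,\dots,\gamma_s\in k$, and set
$$B=k[x,T]\Big/\Big(\prod_{a=1}^s(T-\gamma_a)-f\Big).$$
Consider the valuation $-\deg$ of $k(x)$. In any extension of this valuation, a root $T$ of the defining polynomial has value $-(s^2+1)/s$. Since $s$ and $s^2+1$ are coprime, the root has degree at least $s$ over $k(x)$. Hence the monic defining polynomial is irreducible, and $B$ is a domain.

Let $e_a(T)\in k[T]$ be the Lagrange polynomials, with $e_a(\gamma_a)=1$ and $e_a(\gamma_b)=0$ for $b\ne a$. Let $P_0$ be the kernel of the $k[x]$-algebra map
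$$k[x,y]\to B,\qquad y\mapsto\sum_a\lambda_a(x)e_a(T).$$
It is a prime ideal. By Hensel's lemma, the defining polynomial of $B$ has roots $T_1,\dots,T_s\in k[[x]]$ with $T_a(0)=\gamma_a$. The equation they satisfy shows that $T_a\equiv\gamma_a$ modulo $f$. We have $B\otimes_{k[x]}k[[x]]\cong k[[x]]^s$, so flatness gives
$$P_0\,k[[x]][y]=\bigcap_{a=1}^s(y-\nu_a(x)),\qquad \nu_a=\sum_b\lambda_be_b(T_a)=\lambda_a+f\eta_a,$$
for some $\eta_a\in k[[x]]^e$. In particular $P_0\subset(x,y)$. Put $P=P_0\cO$. Then $P\widehat\cO=\bigcap_a(y-\nu_a)$.

Define $\theta$ by $\theta(x)=x$ and
$$\theta(y)=y+\sum_{a=1}^s\eta_a\cdot\frac{f}{\prod_{b\ne a}(\lambda_{a1}-\lambda_{b1})}\cdot\prod_{b\ne a}(y_1-\lambda_{b1}).$$
Each fraction is a polynomial in $(x)^2$. So $\theta$ is the identity modulo $(x,y)^2$, and it is an automorphism. Substituting $y=\lambda_a$ into $\theta(y)$ gives $\lambda_a+f\eta_a=\nu_a$. Hence $\theta$ maps the ideal $(y-\nu_a)$ into $(y-\lambda_a)$. Both are primes of height $e$, so the image equals $(y-\lambda_a)$. This proves $\theta(P\widehat\cO)=I\widehat\cO$.

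The ideal $P\widehat\cO$ is radical. By flatness, the associated primes of $P^{(t)}\widehat\cO$ are those of $P\widehat\cO$, and at each of them $P^{(t)}\widehat\cO$ agrees with $P^t\widehat\cO$. Thus $P^{(t)}\widehat\cO=(P\widehat\cO)^{(t)}$, and likewise $I^{(t)}\widehat\cO=(I\widehat\cO)^{(t)}$. Therefore $\theta(P^{(t)}\widehat\cO)=I^{(t)}\widehat\cO$, and the depths agree.
\end{proof}

\section{Ubiquity of symbolic depth functions of radical and prime ideals}

\begin{thm}\label{radical}
Let $\phi$ be a bounded Diophantine function. There is an arrangement $I$ in a polynomial ring $R$ over $k$ such that $\depth R/I^{(t)}=\phi(t)$ for all $t\ge1$.
\end{thm}

\begin{proof}
Let $I_0$ be the arrangement of Proposition \ref{program}, with symbolic depth function $\psi$. The function $\phi-\psi$ is eventually constant. Hence it is a constant plus a finite sum $\sum_sn_s\sigma_s$ with $n_s\in\ZZ$.

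For each $s$, multiply $I_0$ by $|n_s|$ arrangements from Corollary \ref{steps}, each in new variables. Use the function $1+\sigma_s$ if $n_s>0$, and $2-\sigma_s$ if $n_s<0$. By \eqref{product}, the resulting arrangement has symbolic depth function $\phi+\kappa'$ for some integer $\kappa'$, now for all $t\ge1$. Taking products only raises the depth, so $\kappa'\ge\kappa\ge0$. As $\phi$ is positive, we may apply Lemma \ref{bertini} $\kappa'$ times. This gives the required arrangement.
\end{proof}

\begin{thm}\label{prime}
Let $\phi$ be a bounded Diophantine function. There is a prime ideal $P$ in a ring $\cO=k[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$ such that $\depth\cO/P^{(t)}=\phi(t)$ for $t\gg0$.
\end{thm}

\begin{proof}
Apply Lemma \ref{bertini} $\kappa$ times to the arrangement of Proposition \ref{program}. We obtain a split equidimensional arrangement whose symbolic depth function equals $\phi(t)$ for $t\gg0$. Now apply Proposition \ref{irreducible}.
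\end{proof}

\begin{ex}
The function with value $1$ at the squares and value $2$ elsewhere is bounded Diophantine. So, over every infinite field, there is a homogeneous radical ideal $I$ for which $\depth R/I^{(t)}=1$ exactly when $t$ is a square. There is also a prime ideal of a regular local ring with the same property for $t\gg0$. Neither symbolic depth function is asymptotically periodic. By \cite[Proposition 3.1]{NT}, the symbolic Rees algebra of $I$ is not Noetherian.
\end{ex}

\begin{cor}\label{undecidable}
There is no algorithm that decides, given finitely many linear subspaces of $\QQ^n$, whether the ideal of their union has an asymptotically periodic symbolic depth function. There is no such algorithm for prime ideals of $\QQ[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$ given by generators. In both statements $n$ is part of the input.
\end{cor}

\begin{proof}
Given $p\in\ZZ[w_1,\dots,w_r]$, let $T$ be the set of squares $t$ such that $p$ has a zero in $\{0,\dots,t\}^r$. This set is bounded Diophantine. It is empty if $p$ has no zero in $\NN^r$, and otherwise it consists of all large squares. Let $\phi$ be $1$ on $T$ and $2$ elsewhere. Then $\phi$ is asymptotically periodic if and only if $p$ has no zero in $\NN^r$.

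The six blocks can be fixed over $\QQ$ once and for all. The arrangement of Proposition \ref{program} is then computed from $p$ by the explicit steps of its proof and of Lemma \ref{digits}. The prime ideal of Proposition \ref{irreducible} is computed from the arrangement by elimination. Both symbolic depth functions equal $\phi+\kappa$ for $t\gg0$. An algorithm of either kind would thus decide whether $p$ has a zero in $\NN^r$. This is impossible by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}.
\end{proof}

Proposition \ref{irreducible} produces a domain whose completion is reducible. This cannot happen at the vertex of a graded domain, so the following problem needs a different construction.

\begin{quest}
Does Theorem \ref{prime} hold for homogeneous prime ideals, and for all $t\ge1$?
\end{quest}

Our results show that none of the functions in \cite[Theorem 6.1]{NT} requires a non-reduced ideal. It is natural to ask whether this is true in general.

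\begin{quest}
Is the symbolic depth function of every homogeneous ideal also the symbolic depth function of a radical ideal?
\end{quest}

\end{document}
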